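\documentclass[12pt,reqno,a4paper]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,enumitem}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{introtheorem}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbf{Z}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\F}{\mathbf{F}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\Aff}{\mathbf{A}}
\newcommand{\Ct}{\mathbf{C}_2}
\newcommand{\Qur}{\Q_2^{\mathrm{ur}}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\CG}{\mathcal{G}}
\newcommand{\CM}{\mathcal{M}}
\newcommand{\CN}{\mathcal{N}}
\newcommand{\CO}{\mathcal{O}}
\newcommand{\CT}{\mathcal{T}}
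\newcommand{\fg}{\mathfrak{g}}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\dR}{\mathrm{dR}}
\DeclareMathOperator{\Fil}{Fil}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\ord}{ord}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\renewcommand{\bar}[1]{\overline{#1}}

\begin{document}

\title[Random double covers of large degree]{Galois groups of random double covers of large degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fix an even integer $n\ge2$. Let $f$ be a form of large even degree $d$ in $n+1$ variables, in which the pure powers have coefficient $1$ and the other coefficients are drawn independently from a fixed finite set containing integers of both parities, such as $\{0,1\}$. We prove that, with probability tending to $1$, the double cover $w^2=f$ of $\PP^n$ is smooth and $\Gal(\bar\Q/\Q)$ acts on its primitive $2$-adic cohomology through an open subgroup of the orthogonal group. This is an analogue, in positive dimension, of the statement that a random polynomial with restricted coefficients has the largest possible Galois group. The result is unconditional.

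The proof rests on a deterministic criterion that involves only $f$ modulo $4$. Each nondegenerate critical point of $f$ modulo $2$ off the branch locus gives an eigenvector for the inertia group at $2$, and the Cayley--Bacharach theorem shows that the Hodge filtration is far from being aligned with these eigenvectors.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

One expects an equation with random integer coefficients to have as much Galois symmetry as its shape permits. For polynomials in one variable of fixed degree and growing height, the \emph{large box model}, this goes back to Hilbert and Van der Waerden, and Bhargava \cite{Bh} found the order of magnitude of the exceptional set. In the \emph{restricted coefficient model} of Odlyzko and Poonen \cite{OP}, the coefficients stay in a fixed set while the degree grows, and Hilbert's irreducibility theorem is not available.

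In one variable, much is now known about the second model. The Galois group was shown to contain the alternating group with high probability by Breuillard and Varj\'u \cite{BV} under the Riemann hypothesis for Dedekind zeta functions, and unconditionally, for many coefficient laws, by Bary-Soroker and Kozma \cite{BK} and by Bary-Soroker, Koukoulopoulos and Kozma \cite{BKK}. Hokken and Koukoulopoulos \cite{HK} treated reciprocal polynomials, for which the largest possible group is hyperoctahedral. Very recently, Kogler \cite{Ko} proved the Odlyzko--Poonen irreducibility conjecture, and Blachar, Breuillard and Kozma \cite{BBK} ruled out the alternating group for laws of large entropy.

All of these are theorems about varieties of dimension zero. For a variety of dimension $n$, the action of $\Gal(\bar\Q/\Q)$ on the roots is replaced by its action on the cohomology in degree $n$, and the symmetric group by an orthogonal or symplectic group. In this paper we show that the same expectation holds in the restricted coefficient model in every even dimension, for the equations $w^2=f$.

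Throughout, $n=2m\ge2$ and $d=2e$ are even, $f\in\Z[x_0,\dots,x_n]$ is a form of degree $d$, and $X$ is the double cover $w^2=f$ of $\PP^n_\Q$.

\begin{definition}[The Galois group of $X$]
Suppose that $X$ is smooth. Let $V$ be the part of $H^n_{\text{\'et}}(X_{\bar\Q},\Q_2(m))$ on which $w\mapsto-w$ acts by $-1$. We write $\CG_X$ for the image of $\Gal(\bar\Q/\Q)$ in $\mathrm{GL}(V)$.
\end{definition}

The rest of the cohomology of $X$ is spanned by powers of the hyperplane class. The dimension of $V$ is the Euler characteristic of $\PP^n\setminus\{f=0\}$, which is the odd number
\begin{equation}\label{eq:b}
b=\frac{(d-1)^{n+1}+1}{d}.
\end{equation}
The group $\CG_X$ is compact and preserves the cup product. The most one can ask of its Lie algebra is therefore that $\CG_X$ be open in the orthogonal group $\mathrm O(V)$.

\begin{introtheorem}\label{thm:simple}
Fix an even $n\ge2$ and a finite set $\CN\subset\Z$ that contains an even and an odd integer. Let $x_0^d,\dots,x_n^d$ have coefficient $1$ in $f$, and sample the other coefficients independently and uniformly from $\CN$. Then
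\[
\lim_{\substack{d\to\infty\\ d\text{ even}}}\Prob\big(X\text{ is smooth and }\CG_X\text{ is open in }\mathrm O(V)\big)=1.
\]
\end{introtheorem}

In particular $V$ is absolutely irreducible, and stays so over every number field. There are also consequences for algebraic cycles and for reciprocal polynomials. If $p$ is an odd prime of good reduction, then the characteristic polynomial of Frobenius on $V$ has the form $(T\pm1)A_p(T)$, where $A_p\in\Q[T]$ is reciprocal of degree $b-1$. Up to scaling, it is the interesting factor of the zeta function of $X$ modulo $p$.

\begin{introtheorem}\label{thm:consequences}
In the setting of Theorem~\ref{thm:simple}, the following hold with probability tending to $1$.
\begin{enumerate}[label=(\alph*)]
\item For every $k<b$, the $2$-adic Tate classes on $X^k$ over any number field are generated by hyperplane classes, diagonals and graphs of the involution. In particular they are algebraic, and if $n=2$ then $X$ has geometric Picard number $1$.
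\item The polynomial $A_p$ is irreducible for a set of primes $p$ of positive lower density.
\item Write the zeros of $A_p$ as $\alpha_i^{\pm1}$ with $1\le i\le(b-1)/2$. For a set of primes $p$ of density $1$, the $\alpha_i$ are multiplicatively independent.
\end{enumerate}
\end{introtheorem}

We compare this with earlier work. In the large box model, open image theorems follow from big geometric monodromy and the $\ell$-adic form of Hilbert's theorem, due to Serre \cite[\S10.6]{Se} and Terasoma \cite{Te}. The exceptional thin set there depends on $d$, and the method does not prevent it from containing every form with coefficients in $\CN$. For $n=1$, the Galois group of $f$ is visible in the $2$-torsion of the Jacobian, which Zarhin \cite{Za} used to rule out extra endomorphisms. We know of no such link with the roots of a polynomial when $n\ge2$. Elsenhans and Jahnel \cite{EJ} obtained double planes of degree $6$ and Picard number $1$ from obstructions to lifting line bundles from characteristic $p$. For hypersurfaces of large degree with coefficients $\pm1$, Browning and Sawin \cite{BS} studied rational points, and Ono and Swaminathan \cite{OS} studied smoothness. As far as we know, the Galois action on the middle cohomology has not previously been determined in the restricted coefficient model for any family of surfaces or higher-dimensional varieties of general type.

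Our most general result needs no bound on the size of the coefficients, and it comes with a rate.

\begin{introtheorem}\label{thm:master}
Fix an even $n\ge2$ and $\delta>0$. Suppose that the coefficients of $f$ are independent random integers, and that each of them, except perhaps those of $x_0^d,\dots,x_n^d$, takes either parity with probability at least $\delta$. Then
\[
\Prob\big(X\text{ is smooth and }\CG_X\text{ is not open in }\mathrm O(V)\big)\ll_{n,\delta}\frac{(\log d)^{2n}}{\sqrt d}.
\]
\end{introtheorem}

\begin{remark}
The method uses the inseparability of $X\to\PP^n$ modulo $2$. It does not apply to general hypersurfaces, and we make no claim about $\ell$-adic cohomology for odd $\ell$. The set $\CN=\{\pm1\}$ is excluded because $f$ modulo $2$ is then not random. We need $n$ to be even because in characteristic $2$ a function of an odd number of variables has no nondegenerate critical point.
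\end{remark}

\subsection*{Notation}
Implied constants may depend on $n$ and $\delta$. We write $\Ct$ for the completion of $\bar\Q_2$, $\CO$ for its ring of integers, $\Qur$ for the maximal unramified extension of $\Q_2$, and $I=\Gal(\bar\Q_2/\Qur)$ for the inertia group. The reduction of a polynomial $g$ over $\CO$ is denoted by $\bar g$. Points of varieties over finite fields are geometric points. We abbreviate $\partial/\partial x_i$ to $\partial_i$.

\section{Overview and proof strategy}\label{sec:overview}

In one variable, the method of \cite{BK,BKK,HK} compares the Frobenius elements at four primes. In our setting this would require the factorisation statistics of $A_p$ for fixed $p$ and growing $d$, which seem out of reach. We use instead two structures at the single prime $2$: the inertia group and the Hodge filtration. There are four steps.
\begin{enumerate}
\item Almost all critical points of $\bar f$ are nondegenerate, and the critical values are nearly independent modulo squares (\S\S\ref{sec:finite}--\ref{sec:critical}).
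\item Each such point gives an eigenvector of $I$. We thus obtain almost a full system of coordinates on the de Rham cohomology (\S\ref{sec:periods}).
\item In these coordinates, the Hodge filtration reduces modulo $2$ to a code of large minimum distance (\S\ref{sec:hodge}).
\item The Lie algebra of the Galois group is normalised by $I$ and contains an element that splits the Hodge filtration. This forces it to be the full orthogonal algebra (\S\ref{sec:galois}).
\end{enumerate}

Several ideas are borrowed. Inseparable degenerations of cyclic covers, and their critical points, are familiar from Koll\'ar's work on irrationality \cite{Kl} and from the theory of Zariski surfaces \cite{BL}. Playing the Hodge filtration against another structure on $p$-adic cohomology, with Faltings's purity argument to control subrepresentations, follows Lawrence and Venkatesh \cite{LV}, who use Frobenius at a prime of good reduction. In step (1) we use Poonen's decoupling of derivatives \cite{Po}.

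\subsection*{The critical scheme}
As $d$ is even, Euler's identity makes the differential of $\bar f$ a section of $\Omega^1(d)$ on $\PP^n_{\bar\F_2}$. Let $Z$ be its zero scheme; it is cut out by the $\partial_i\bar f$. If $Z$ is finite, then its length is the top Chern number of $\Omega^1(d)$. This is the coefficient of $h^n$ in $(1+(d-1)h)^{n+1}/(1+dh)$, which is the number $b$ of \eqref{eq:b}.

We call $c\in Z$ \emph{good} if it is an isolated reduced point and $\bar f(c)\ne0$. In that case, lift a coordinate vector of $c$ to the integers of $\Qur$, let $u_c$ be the value of $f$ at the lift, and define
\[
\chi_c\colon I\to\{\pm1\},\qquad \chi_c(\sigma)=\sigma(\sqrt{u_c})/\sqrt{u_c}.
\]
Rescaling the vector multiplies $u_c$ by a square, and changing the lift does not change $u_c$ modulo $4$. Units of $\Qur$ that are $1$ modulo $4$ are squares, so $\chi_c$ depends only on $c$ and on $f$ modulo $4$.

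\begin{definition}[Generic forms]
Let $t\ge1$ be an integer. We say that $f$ is \emph{$t$-generic} if $Z$ is finite and there is a set $\CC_0$ of at least $b-t$ good points such that $\prod_{c\in\Sigma}\chi_c\ne1$ for every $\Sigma\subset\CC_0$ with $1\le\#\Sigma\le6$.
\end{definition}

\begin{proposition}[Random forms are generic]\label{prop:generic}
Under the hypotheses of Theorem~\ref{thm:master}, if $d\ge32$ then $f$ is $\lfloor\sqrt{d/32}\rfloor$-generic with probability $1-O((\log d)^{2n}/\sqrt d)$.
\end{proposition}

\begin{proposition}[Smoothness]\label{prop:smooth}
In the setting of Theorem~\ref{thm:simple}, the variety $X$ is smooth with probability tending to $1$.
\end{proposition}

Proposition~\ref{prop:generic} is proved in \S\ref{sec:critical}. Proposition~\ref{prop:smooth} is a routine variant of \cite{Po,OS}, and we include its proof in \S\ref{sec:finite}.

\subsection*{Periods and the Hodge filtration}
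Suppose that $X$ is smooth, and let $D$ be the anti-invariant part of $H^n_\dR(X_{\Ct})$. We shift the Hodge filtration by $m$, so that its jumps lie in $[-m,m]$. The comparison theorems of $p$-adic Hodge theory give
\begin{equation}\label{eq:comparison}
D=D_\dR(V)\otimes_{\Q_2}\Ct=D_{\mathrm{pst}}(V)\otimes_{\Qur}\Ct,
\end{equation}
where $D_\dR$ and $D_{\mathrm{pst}}$ are Fontaine's functors \cite{Fo}. The group $I$ acts linearly on $D_{\mathrm{pst}}(V)$ through a finite quotient. We extend this action $\Ct$-\emph{linearly} to $D$.

Removing the divisor $w=0$ does not change the anti-invariant cohomology. Put $\Omega=\sum_i(-1)^ix_i\,\mathrm dx_0\cdots\widehat{\mathrm dx_i}\cdots\mathrm dx_n$. For $0\le k\le n$, Griffiths's description of the Hodge filtration, in its weighted form \cite[\S4]{Do}, gives after taking the residue in $w$
\begin{equation}\label{eq:griffiths}
\Fil^{m-k}D=\big\{\omega_g:\ g\text{ a form of degree }(2k+1)e-n-1\big\},\qquad \omega_g=\Big[\frac{g\,\Omega}{w^{2k+1}}\Big].
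\end{equation}
For $k=0$ these are the regular $n$-forms, and $g\mapsto\omega_g$ is injective.

\begin{proposition}[Periods at a critical point]\label{prop:periods}
Suppose that $X$ is smooth and that $c$ is good. There is a linear form $\lambda_c\colon D\to\Ct$ with the following properties.
\begin{enumerate}[label=(\alph*)]
\item We have $\lambda_c(\sigma\omega)=\chi_c(\sigma)\lambda_c(\omega)$ for all $\sigma\in I$ and $\omega\in D$.
\item If the form $g$ in \eqref{eq:griffiths} has coefficients in $\CO$, then $\lambda_c(\omega_g)\in\CO$. Its reduction is $\bar g(c)$ times a nonzero constant that depends only on $c$ and $k$.
\end{enumerate}
\end{proposition}

\begin{proposition}[Position of the Hodge filtration]\label{prop:hodge}
Suppose that $X$ is smooth, that $Z$ is finite and that $e>n$. Let $\CC$ be a set of $b-\tau$ good points, where $\tau<e-1$.
\begin{enumerate}[label=(\alph*)]
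\item If $0\ne\omega\in\Fil^0D$, then $\lambda_c(\omega)\ne0$ for at least $e-1-\tau$ points $c\in\CC$.
\item Let $S\subset\CC$. Suppose that some linear map $P\colon\Fil^mD\to\Fil^mD$ satisfies $\lambda_c(P\omega)=1_{c\in S}\,\lambda_c(\omega)$ for all $c\in\CC$ and all $\omega$. Then $S=\varnothing$ or $S=\CC$.
\end{enumerate}
\end{proposition}

These are proved in \S\ref{sec:periods} and \S\ref{sec:hodge}, respectively.

\subsection*{Galois theory}
In \S\ref{sec:galois} we combine the last two propositions to obtain the following criterion, in which no randomness is involved.

\begin{proposition}[A criterion modulo $4$]\label{prop:criterion}
Suppose that $X$ is smooth, that $f$ is $t$-generic and that $d\ge\max\{32t^2,2n+4\}$. Then $\CG_X$ is open in $\mathrm O(V)$.
\end{proposition}

\section{From the propositions to Theorems~\ref{thm:simple}--\ref{thm:master}}

\subsection*{Proof of Theorems~\ref{thm:master} and~\ref{thm:simple}}
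We may assume that $d$ is large. Theorem~\ref{thm:master} then follows from Propositions~\ref{prop:generic} and~\ref{prop:criterion}. Together with Proposition~\ref{prop:smooth}, it implies Theorem~\ref{thm:simple}. \qed

\subsection*{Proof of Theorem~\ref{thm:consequences}}
Assume that $X$ is smooth and that $\CG_X$ is open.

(a) A tensor in $V^{\otimes j}$ that is fixed by an open subgroup of $\CG_X$ is fixed by $\mathrm{SO}(V)$. For $j<b$, classical invariant theory says that such tensors are spanned by products of copies of the pairing in $V^{\otimes2}$. The pairing is the class of half the difference between the diagonal and the graph of the involution. The K\"unneth formula now gives (a).

(b) Let $L/\Q_2$ be unramified of degree $b-1$, and let $L_0$ be its subfield of index $2$. As $a$ runs over $L_0^\times$, the quadratic forms $\mathrm{Tr}_{L_0/\Q_2}(a\,\mathrm N_{L/L_0}(x))$ on $L$ have a fixed discriminant and take both Hasse invariants \cite[\S2]{Mi}. So $V$ is the orthogonal sum of one of them and a line. An element of $L$ of norm $1$ over $L_0$ that generates $L$ and is close to $1$ then defines an element of $\CG_X$. Its characteristic polynomial has a factor of degree $b-1$ that is irreducible over $\Q_2$. This is an open condition, and (b) follows from Chebotarev's theorem.

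(c) We follow Serre's argument on Frobenius tori. By Deligne's theorem \cite{De}, the $\alpha_i$ are units away from $p$ and all their complex conjugates have modulus $1$. By Kronecker's theorem, a monomial in the $\alpha_i$ is therefore a root of unity if and only if its valuations above $p$ all vanish. With $v(p)=1$, the numbers $v(\alpha_i)$ lie in $[-m,m]$ and have denominators at most $b$. So there are finitely many possibilities for the lattice of such monomials, and the roots of unity that occur have bounded degree. Thus a multiplicative relation places Frobenius in a fixed conjugation-invariant subvariety of $\mathrm O(V)$ of smaller dimension. This has Haar measure zero in $\CG_X$, and we conclude by Chebotarev's theorem. \qed

\section{Random polynomials over finite fields}\label{sec:finite}

Fix a prime $p$. A random element of $\F_p$ is \emph{balanced} if it takes no value with probability greater than $1-\delta$. We often use the following observation, usually credited to Odlyzko. If the $\xi_i$ are independent and balanced, and the vectors $v_i$ span an $\F_p$-space of dimension at least $k$, then for every vector $v$,
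\begin{equation}\label{eq:odlyzko}
\Prob\Big(\sum\xi_iv_i=v\Big)\le(1-\delta)^k.
\end{equation}
To see it, choose $k$ independent $v_i$ and condition on the coefficients of the others.

In this section and the next, $d$ is large in terms of $n$, $\delta$ and $p$, and
\[
K=\lceil C_0\log d\rceil,
\]
where $C_0$ is a large constant depending on $n$ and $\delta$. A point of $\PP^n$ is \emph{small} if every ratio of its coordinates has degree at most $K$ over $\F_p$, and \emph{large} otherwise. There are at most $(n+1)p^{n(K+1)}$ small points, each of degree at most $K^n$. A large point has, in some standard affine chart, a coordinate of degree greater than $K$.

By a \emph{random polynomial} we mean $g=\sum_{1\le|\alpha|\le N}\xi_\alpha x^\alpha\in\F_p[x_1,\dots,x_n]$, where $N=\lfloor d/p\rfloor-1$ and the $\xi_\alpha$ are independent and balanced.

\begin{lemma}[Small points]\label{lem:small}
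Let $g$ be a random polynomial and let $c\in\Aff^n\setminus\{0\}$ have degree $k\le K^n$. Then $\Prob(g(c)=\gamma)\le2p^{-k}$ for every $\gamma$.
\end{lemma}

\begin{proof}
Let $\ell\ne0$ be an $\F_p$-linear form on $\F_p(c)$. The monomials of degree less than $k$ span $\F_p(c)$, so $\ell(c^\alpha)\ne0$ for some $|\alpha|<k$. Choose $i$ with $c_i\ne0$. The sequence $\ell(c^\alpha c_i^s)$, $s\ge0$, satisfies a linear recurrence of order at most $k$ with nonzero constant term, so it never vanishes $k$ times in a row. Hence $\ell$ is nonzero on at least $N/k-2$ of the monomials of $g$. The corresponding Fourier coefficient of the law of $g(c)$ is then at most $\exp(-\epsilon(N/k-2))$ in modulus, where $\epsilon=\epsilon(\delta,p)>0$. This is at most $p^{-k}$, and Fourier inversion gives the lemma.
\end{proof}

\begin{lemma}[Large points]\label{lem:large}
Let $Y$ be $\Aff^n$ or a hypersurface in $\Aff^n$ of degree at most $nd$, and put $r=\dim Y+1$. Let $g_1,\dots,g_r$ be independent random polynomials. Let $\varphi_j=\psi_j+g_j^p$, where $\psi_j$ is a polynomial of degree at most $d$ that is determined by $g_1,\dots,g_{j-1}$. With probability $1-O(1/d)$, no common zero of $\varphi_1,\dots,\varphi_r$ on $Y$ has a coordinate of degree greater than $K$.
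\end{lemma}

\begin{proof}
Call an irreducible variety over $\bar\F_p$ \emph{bad} if it contains a point with such a coordinate, say $x_i$. On it, the functions $x_i^p,x_i^{2p},\dots,x_i^{Kp}$ are linearly independent over $\F_p$. Let $Y_j=Y\cap\{\varphi_1=\dots=\varphi_j=0\}$. By B\'ezout's theorem it has $O(d^{n+1})$ irreducible components. Given $g_1,\dots,g_{j-1}$, the probability that $\varphi_j$ vanishes on some bad component of $Y_{j-1}$ is thus $O(d^{n+1}(1-\delta)^K)=O(1/d)$, by \eqref{eq:odlyzko}. If this happens for no $j$, then the bad components of $Y_j$ have dimension at most $\dim Y-j$, and so $Y_r$ has none.
\end{proof}

Suppose that the coefficients of $f$, other than those of the pure powers, are balanced modulo $p$. In the chart $x_0=1$, and likewise in the others, we may group the monomials so that
\begin{equation}\label{eq:decouple}
f\equiv f_0+\sum_{j=1}^nx_jg_j^p+g_{n+1}^p,\qquad \partial_jf\equiv\partial_jf_0+g_j^p\pmod p,
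\end{equation}
where $f_0,g_1,\dots,g_{n+1}$ are independent and the $g_j$ are random polynomials.

\begin{proof}[Proof of Proposition~\ref{prop:smooth}]
Fix a prime $p$ larger than the diameter of $\CN$. If $X$ is singular, then so is the hypersurface $f=0$ modulo $p$. It has no large singular point with probability $1-O(1/d)$, by Lemma~\ref{lem:large} applied in each chart to $\partial_1f,\dots,\partial_nf,f$. It does not pass through the $n+1$ coordinate points. Any other small point of degree $k$ is singular with probability at most $(2p^{-k})^{n+1}$, by \eqref{eq:decouple} and Lemma~\ref{lem:small}. There are $O(p^{nk})$ points of degree $k$, so $\limsup_{d}\Prob(X\text{ is singular})\ll1/p$. Now let $p\to\infty$.
\end{proof}

\section{Critical points and critical values}\label{sec:critical}

In this section we prove Proposition~\ref{prop:generic}. We take $p=2$ and assume the hypotheses of Theorem~\ref{thm:master}. The set $\CC_0$ will consist of the large points of $Z$.

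\subsection*{Critical points}

\begin{lemma}\label{lem:reduced}
With probability $1-O(1/d)$, the scheme $Z$ is finite and all its large points are reduced.
\end{lemma}

\begin{proof}
Work in the chart $x_0=1$. The Hessian matrix $(\partial_i\partial_j\bar f)$ is alternating, and a point of $Z$ is isolated and reduced exactly when the Pfaffian does not vanish there. The monomials that are $x_{2i-1}x_{2i}$ times a nonconstant square contribute to $\bar f$ a term $x_{2i-1}x_{2i}h_i^2$, where $h_i$ is a random polynomial. This term adds $h_i^2$ to the entries $(2i-1,2i)$ and $(2i,2i-1)$ of the Hessian and changes no others. So the Pfaffian is multi-affine in $h_1^2,\dots,h_m^2$, and their product has coefficient $1$. Revealing the $h_i$ one at a time, we see from \eqref{eq:odlyzko} that it vanishes identically with probability at most $m(1-\delta)^N$.

The Hessian does not involve the $g_j$ of \eqref{eq:decouple}. We may therefore condition on $f_0$ and apply Lemma~\ref{lem:large} with $Y$ the zero set of the Pfaffian and $\varphi_j=\partial_j\bar f$. Doing so in every chart shows that, with probability $1-O(1/d)$, all large points of $Z$ are isolated and reduced. As there are finitely many small points, $Z$ is then finite.
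\end{proof}

\begin{lemma}\label{lem:length}
For $1\le t\le d$, the total length of $Z$ at small points exceeds $t$ with probability $O((\log d)^{2n}/t)$.
\end{lemma}

\begin{proof}
By \eqref{eq:decouple} and Lemma~\ref{lem:small}, the expected number of small points of $Z$ is
\[
\ll1+\sum_{k\le K^n}2^{nk}(2\cdot2^{-k})^n\ll K^n.
\]
By Markov's inequality, it remains to show that, with probability $1-O(1/d)$, the length of $Z$ at every small point is $O(K^n)$.

Fix a small point $c$, say in the chart $x_0=1$, and condition on $f_0$. Put $z_i=x_i-c_i$, and let $\ell_j$ be the colength of the ideal $(\partial_1\bar f,\dots,\partial_j\bar f,z_{j+1},\dots,z_n)$ in $\bar\F_2[[z]]$. Then $\ell_0=1$, and $\ell_n$ is the length we want. If $\ell_{j-1}=0$, then $\ell_j=0$. Suppose that $g_1,\dots,g_{j-1}$ are given and that $0<\ell_{j-1}<\infty$. The equations
\[
\partial_1\bar f=\dots=\partial_{j-1}\bar f=z_{j+1}=\dots=z_n=0
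\]
then define a complete intersection curve. If its branches $\Gamma$ have multiplicities $a_\Gamma$, then
\[
\ell_{j-1}=\sum_\Gamma a_\Gamma\ord_\Gamma(z_j)\qquad\text{and}\qquad\ell_j=\sum_\Gamma a_\Gamma\ord_\Gamma(\partial_j\bar f).
\]
Let $1\le M\le N$. A nonzero linear combination of $x_j^2,x_j^4,\dots,x_j^{2M}$ has order at most $2M\ord_\Gamma(z_j)$ on $\Gamma$. By \eqref{eq:odlyzko}, the order of $\partial_j\bar f=\partial_jf_0+g_j^2$ exceeds this bound with probability at most $(1-\delta)^M$. So $\ell_j\le2M\ell_{j-1}$, except with probability at most $\ell_{j-1}(1-\delta)^M$. It follows that $\ell_n\le(2M)^n$, except with probability at most $n(2M)^n(1-\delta)^M$. We take $M$ to be a large constant multiple of $K$ and sum over the $O(2^{nK})$ small points.
\end{proof}

\subsection*{Critical values}
The scheme $Z$ does not depend on the coefficients of the square monomials $\mu^2$, where $\deg\mu=e$. We use these coefficients to randomise the critical values. Put $K'=K+11$. For $1\le r\le7$, let $\CM_r$ be the set of monomials of degree $e$ whose largest exponent lies in $(e-(r+1)K',\,e-rK']$. These seven \emph{blocks} are disjoint and contain no pure power. We represent each point of $\PP^n$ by the vector whose first nonzero coordinate is $1$.

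\begin{lemma}\label{lem:rank}
Let $Y$ be a set of at most $12$ large points, and let $\Lambda(g)=\sum_{y\in Y}\kappa_yg(y)$, where the $\kappa_y\in\bar\F_2$ are not all zero. For each $r$, the values $\Lambda(\mu)$ with $\mu\in\CM_r$ span an $\F_2$-space $W$ of dimension at least $K/12$.
\end{lemma}

\begin{proof}
Choose $y$ with $\kappa_y\ne0$, and indices $i,j$ such that $y_j/y_i$ has degree greater than $K$. Forms of degree $11$ take arbitrary values on $Y$, so we can choose $\#Y$ monomials $\nu$ of degree $11$ whose matrix of values on $Y$ is invertible. Let $g$ be a nonzero $\F_2$-linear combination of the $K$ monomials $x_i^{e-11-s}x_j^s$ with $rK'\le s<rK'+K$. Then $g(y)\ne0$, and hence $\Lambda(\nu g)\ne0$ for one of the chosen $\nu$. Since $d$ is large, every monomial of $\nu g$ lies in $\CM_r$. Thus $g\mapsto(\Lambda(\nu g))_\nu$ embeds a space of dimension $K$ in $W^{\#Y}$.
\end{proof}

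\begin{lemma}\label{lem:values}
Fix all coefficients of $f$ other than those of the square monomials. Let $c_1,\dots,c_j$ be distinct large points, where $1\le j\le6$, and let $u_i$ be the value of $f$ at the Teichm\"uller lift of $c_i$. The probability that $u_1\cdots u_j$ is a square in $\Qur$ is $O((1-\delta)^{K/1536})$.
\end{lemma}

\begin{proof}
We identify the integers of $\Qur$ modulo $4$ with Witt vectors of length $2$ over $\bar\F_2$, in which
\begin{align*}
(a_0,a_1)+(a_0',a_1')&=(a_0+a_0',\ a_1+a_1'+a_0a_0'),\\
(a_0,a_1)\cdot(a_0',a_1')&=(a_0a_0',\ a_0^2a_1'+a_1(a_0')^2).
\end{align*}
A square has second component $0$. Writing $u_i=(u_{i,0},u_{i,1})$, it thus suffices to bound the probability that
\[
\Phi=\sum_{i=1}^ju_{i,1}\prod_{k\ne i}u_{k,0}^2
\]
vanishes. Condition on everything except the coefficients $a_\mu$ of $\mu^2$ for $\mu$ in the first $j+1$ blocks. Put $B_r=\sum_{\mu\in\CM_r}\bar a_\mu\mu$, and let $F$ be the map that squares the coordinates of a point. Then
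\begin{align*}
u_{k,0}^2&=\text{constant}+\sum_rB_r(F^2c_k),\\
u_{i,1}&=\sum_{r<r'}B_r(Fc_i)B_{r'}(Fc_i)+(\text{terms involving at most one block}).
\end{align*}
So the terms of $\Phi$ that involve all $j+1$ blocks add up to the multilinear form
\[
\Psi(B_1,\dots,B_{j+1})=\sum_{i}\ \sum_{r<r',\,(r_k)}B_r(Fc_i)B_{r'}(Fc_i)\prod_{k\ne i}B_{r_k}(F^2c_k),
\]
where $r$, $r'$ and the $r_k$ together exhaust $\{1,\dots,j+1\}$.

Take an independent copy of each block of coefficients. There are $2^{j+1}$ ways to choose one of the two copies of every block. By repeated use of the Cauchy--Schwarz inequality, $\Phi$ vanishes for all of these choices with probability at least $\Prob(\Phi=0)^{2^{j+1}}$. Summing $\Phi$ over the choices cancels every term that misses a block. Therefore
\begin{equation}\label{eq:box}
\Prob(\Phi=0)^{128}\le\Prob\big(\Psi(B_1-B_1',\dots,B_{j+1}-B_{j+1}')=0\big).
\end{equation}
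The coefficients of the $B_r-B_r'$ are again independent and balanced.

Let $Y$ be the set of the points $Fc_i$ and $F^2c_i$, all of which are large. Collecting terms, we write $\Psi=\sum_{y\in Y^{j+1}}\kappa(y)\prod_rB_r(y_r)$. We claim that $\kappa(y)=1$ for
\[
y=(Fc_1,Fc_1,F^2c_2,\dots,F^2c_j).
\]
In a term of $\Psi$ with index $i$, the only repeated point is $Fc_i$, so only $i=1$ contributes. It contributes three times if $Fc_1$ is one of $F^2c_2,\dots,F^2c_j$, and once otherwise. This proves the claim.

Now substitute the $B_r-B_r'$ into the nonzero tensor $\kappa$ one at a time. By Lemma~\ref{lem:rank} and \eqref{eq:odlyzko}, applied to a nonzero slice, each substitution turns a nonzero tensor into zero with probability at most $(1-\delta)^{K/12}$. The right-hand side of \eqref{eq:box} is thus at most $7(1-\delta)^{K/12}$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:generic}]
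Let $t=\lfloor\sqrt{d/32}\rfloor$. By Lemmas~\ref{lem:reduced} and~\ref{lem:length}, we may condition on the coefficients of the non-square monomials and assume that $Z$ is finite and that its set $\CC_0$ of large points consists of at least $b-t$ reduced points. By Lemma~\ref{lem:rank} and \eqref{eq:odlyzko}, the form $\bar f$ vanishes at a given $c\in\CC_0$ with probability at most $(1-\delta)^{K/12}$. There are $O(d^{6n})$ subsets of $\CC_0$ of size at most $6$. If $C_0$ is large, Lemma~\ref{lem:values} and the union bound complete the proof.
\end{proof}

\section{Periods at a critical point}\label{sec:periods}

To prove Proposition~\ref{prop:periods}, we show that near a good point $X$ is analytically isomorphic to a piece of a quadric. The action of $I$ can be read off from that piece, by the following theorem of Colmez and Nizio\l{} (see \cite[Theorem~1.1]{CN1} and \cite[\S1.2]{CN2}). Recall that a dagger variety is a rigid analytic variety with an overconvergent structure sheaf.

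\begin{theorem}[Hyodo--Kato cohomology]\label{thm:CN}
Let $L/\Q_2$ be finite and unramified. To a smooth dagger variety $Y$ over $L$ that is proper or affinoid, one can attach a finite-dimensional $\Qur$-space $H^n_{\mathrm{HK}}(Y_{\Ct})$ with a smooth semilinear action of $\Gal(\bar\Q_2/L)$, and an isomorphism
\[
H^n_{\mathrm{HK}}(Y_{\Ct})\otimes_{\Qur}\Ct\cong H^n_\dR(Y_{\Ct}).
\]
Both are functorial in $Y$. When $Y$ is projective, the comparison isomorphisms identify $H^n_{\mathrm{HK}}(Y_{\Ct})$ with $D_{\mathrm{pst}}$ of the \'etale cohomology, compatibly with de Rham cohomology.
\end{theorem}

We only use the following consequence: $I$ acts linearly on $H^n_\dR(Y_{\Ct})$, pullback maps are equivariant, and for projective $Y$ the action is the one defined as in \eqref{eq:comparison}.

\begin{proof}[Proof of Proposition~\ref{prop:periods}]
We may assume that $c$ lies in the chart $x_0=1$. The Hessian is invertible at $c$, so by Hensel's lemma $c$ lifts to a critical point of $f$ over the ring of integers $\CO_L$ of a finite unramified extension $L$. Let $u\in\CO_L^\times$ be the critical value. The quadratic part of $f$ at this point is unimodular, so after enlarging $L$ it becomes $Q(y)=\sum_{i=1}^my_iy_{m+i}$ in suitable linear coordinates. We write $\nabla_i$ for $\partial/\partial y_{i\pm m}$, so that $\nabla_iQ=y_i$.

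A remainder in $(y)^k$ with $k\ge3$ can be written as $\sum_iy_iR_i$. Adding $R_i$ to $y_{i\pm m}$ absorbs it into $Q$, up to an error in $(y)^{2k-2}$. Iterating, we obtain a change of coordinates by power series over $\CO_L$ after which
\[
f=u+Q(y).
\]
Put $\rho_0=2^{-1/3}$, and let $U$ be the dagger affinoid
\[
w^2=u+Q(y),\qquad|y_1|,\dots,|y_n|\le\rho_0.
\]
It is an open subspace both of $X_L$ and of the projective quadric $X'\colon w^2=uz^2+Q(y)$.

\medskip

We compute the anti-invariant part $H^n_\dR(U_{\Ct})^-$. Let $A$ be the ring of overconvergent functions on the polydisc $|y|\le\rho_0$ over $\Ct$. Since $w$ is a unit on $U$, the anti-invariant $n$-forms are the $h\eta$ with $h\in A$, where $\eta=\mathrm dy_1\cdots\mathrm dy_n/w$. The exact ones are the sums of forms
\begin{equation}\label{eq:exact}
2\nabla_i(wh)\,\mathrm dy_1\cdots\mathrm dy_n=\big(2\nabla_i((u+Q)h)-y_ih\big)\eta,\qquad h\in A.
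\end{equation}
Write $h=h(0)+\sum_iy_ih_i$ by assigning each nonconstant monomial to its first variable, and define
\[
\CT h=2\sum_i\nabla_i\big((u+Q)h_i\big).
\]
By \eqref{eq:exact}, the form $(h-\CT h-h(0))\eta$ is exact. For the Gauss norm of any radius $\rho\in[\rho_0,1)$, the operator $\CT$ has norm at most $1/(2\rho^2)<1$. So $1-\CT$ is invertible on $A$, and $h\eta$ is cohomologous to $\lambda(h)\eta$, where
\[
\lambda(h)=\sum_{j\ge0}(\CT^jh)(0).
\]
If $h\in\CO[[y]]$, then clearly
\begin{equation}\label{eq:leading}
\lambda(h)\equiv h(0)\pmod{2\CO}.
\end{equation}

Next we check that $\eta$ is not exact on $U$. It is classical that $\eta$ generates the algebraic de Rham cohomology of the affine quadric $w^2=u+Q(y)$ in degree $n$, which is a line: over the complex numbers, $\eta$ is a multiple of the volume form of a sphere. The operator $\CT$ does not increase the degree of a polynomial. Hence, for polynomial $h$, the relation $[h\eta]=\lambda(h)[\eta]$ already holds on the affine quadric. It follows that $\lambda$ kills the coefficient of $\eta$ in \eqref{eq:exact} when $h$ is a polynomial, and by continuity for all $h\in A$. Since $\lambda(1)=1$, the space $H^n_\dR(U_{\Ct})^-$ is a line with basis $[\eta]$.

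\medskip

Define $\lambda_c$ by $\omega|_U=\lambda_c(\omega)[\eta]$. The primitive middle cohomology of $X'$ restricts isomorphically to the middle cohomology of the affine quadric, and hence to our line. Its \'etale realisation is spanned by the difference of the two families of maximal linear subspaces of $X'$. These are $\{y_1=\dots=y_m=0,\ w=\pm\sqrt u\,z\}$, so $I$ acts on the difference by $\chi_c$. Part (a) now follows from Theorem~\ref{thm:CN}.

On $U$ we have $g\Omega/w^{2k+1}=h\eta$, where $h$ is the product of $gf^{-k}$ and the Jacobian of the change of coordinates. Both $f$ and the Jacobian are units of $\CO_L[[y]]$, so (b) follows from \eqref{eq:leading}.
\end{proof}

\section{The Hodge filtration}\label{sec:hodge}

In this section we prove Proposition~\ref{prop:hodge}. Let $J\subset\bar\F_2[x_0,\dots,x_n]$ be the ideal generated by the $\partial_i\bar f$. The next lemma is a case of the Cayley--Bacharach theorem for vector bundles \cite{GH}. We give the argument, as we need it in characteristic $2$.

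\begin{lemma}\label{lem:CB}
Suppose that $Z$ is finite, and let $g\notin J$ be a form of degree $s\le(n+1)(e-1)$. Let $Z'$ be the union of the connected components of $Z$ on which $g$ is nonzero. Then $Z'$ has length at least $e-1$.
\end{lemma}

\begin{proof}
Put $\mathcal E=\Omega^1(d)$. As $Z$ is finite, the Koszul complex $\bigwedge^\bullet\mathcal E^\vee$ resolves $\mathcal O_Z$. The bundle $\bigwedge^j\mathcal E^\vee$ is a twist of $\Omega^{n-j}$. For $2\le j\le n$, Bott's formula shows that $H^{j-1}$ of every twist of it vanishes unless $j-1=n-j$, and this equality is impossible because $n$ is even. So every form that vanishes on the scheme $Z$ comes from a section of a twist of $\mathcal E^\vee$, and by the Euler sequence it lies in $J$. Thus $Z'\ne\varnothing$.

The canonical bundle of $\PP^n$ tensored with $\det\mathcal E$ has degree $s_1=nd-2n-2$. By duality, the Koszul resolution defines a trace map $H^0(\mathcal O_Z(s_1))\to\bar\F_2$. It kills the restrictions of all forms of degree $s_1$, and its kernel contains no nonzero $\mathcal O_Z$-submodule. If $Z'$ had length at most $s_1-s+1$, then forms of degree $s_1-s$ would restrict onto $H^0(\mathcal O_{Z'}(s_1-s))$. The trace would then kill the nonzero submodule generated by $g$. So the length of $Z'$ is at least $s_1-s+2\ge(n-1)(e-1)\ge e-1$.
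\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:hodge}]
The part of $Z$ outside $\CC$ has length $\tau$. So a form as in Lemma~\ref{lem:CB} is nonzero at no fewer than $e-1-\tau>0$ points of $\CC$.

(a) Let $M$ be the $\CO$-module of forms of degree $(n+1)(e-1)$, and let $M_0$ be the kernel of $g\mapsto\omega_g$ on $M$. It is a direct summand. By \eqref{eq:griffiths} with $k=m$, we may scale $\omega$ so that $\omega=\omega_g$, where $g\in M$ and $\bar g$ is not in the reduction of $M_0$. For a form $h$ of degree $(n-1)e-n$, the differential
\[
2\,\partial_i\Big(\frac h{w^{n-1}}\Big)\Omega=\big(2f\partial_ih-(n-1)h\,\partial_if\big)\frac{\Omega}{w^{n+1}}
\]
is exact. As $n-1$ is odd, the reduction of $M_0$ contains every element of $J$ of degree $(n+1)(e-1)$. Hence $\bar g\notin J$, and (a) follows from Proposition~\ref{prop:periods}(b).

(b) Identify $\Fil^mD$ with the space of forms of degree $e-n-1$. The ideal $J$ contains no nonzero form of degree less than $d-1$. By Lemma~\ref{lem:CB} and Proposition~\ref{prop:periods}(b), the quantity $\max_{c\in\CC}|\lambda_c(\omega_g)|$ therefore equals the largest absolute value of a coefficient of $g$. So $P$ preserves the forms with coefficients in $\CO$.

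Suppose that $c_1\in S$ and $c_2\in\CC\setminus S$. Choose $g$ over $\CO$ such that $\bar g$ vanishes at neither point. Let $g_1$ be the reduction of $Pg$, and put $g_2=\bar g-g_1$. Then $g_1(c)=1_{c\in S}\,\bar g(c)$ for all $c\in\CC$. So $g_1$ and $g_2$ are nonzero, while $g_1g_2$ vanishes on $\CC$. But $g_1g_2$ has degree $d-2n-2$, so it is not in $J$. This contradicts Lemma~\ref{lem:CB}.
\end{proof}

\section{The Galois group of $X$}\label{sec:galois}

We now prove Proposition~\ref{prop:criterion}, whose hypotheses are in force throughout this section.

\subsection*{The monodromy group on the de Rham side}
Let $G_0\subset\mathrm O(V)$ be the Zariski closure of $\CG_X$. Every algebraic representation of $G_0$ is a subquotient of a sum of tensor powers of $V$, so it is potentially semistable at $2$. Thus $D_\dR(-)\otimes\Ct$ is a fibre functor on the representations of $G_0$. Let $G$ be its group of tensor automorphisms, and let $\fg$ be the Lie algebra of $G$. The form on $V$ gives a nondegenerate symmetric form $\langle\,,\rangle$ on $D$, and $G\subset\mathrm O(D)$. We need three standard facts.
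\begin{itemize}
\item Any two fibre functors over an algebraically closed field are isomorphic \cite{Sa}. So the pair $(G,D)$ is isomorphic to the base change of $(G_0,V)$ to $\Ct$.
\item Since $D_{\mathrm{pst}}$ is a tensor functor, $I$ acts on $D$ through a finite subgroup of $G(\Ct)$. In particular, $I$ normalises $\fg$.
\item The Hodge filtration is an exact tensor filtration of the fibre functor, so it is split by a cocharacter of $G$ (see \cite[IV.2.4]{Sa} or \cite{Zi}). Its derivative is a diagonalisable element $\Theta\in\fg$ with
\[
\Fil^jD=\bigoplus_{i\ge j}\ker(\Theta-i)\quad\text{for all }j.
\]
\end{itemize}
Our aim is to show that $\fg=\so(D)$. We identify $\so(D)$ with $\bigwedge^2D$ by $(v\wedge v')(x)=\langle v',x\rangle v-\langle v,x\rangle v'$.

\subsection*{Eigenvectors of inertia}
For $c\in\CC_0$, define $v_c\in D$ by $\lambda_c=\langle v_c,\cdot\rangle$. By Proposition~\ref{prop:periods}, the vector $v_c$ is nonzero and $I$ acts on it by $\chi_c$.

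\begin{lemma}\label{lem:multiplicity}
There is a subset $\CC\subset\CC_0$ of size $b-\tau$, with $\tau\le4t^2$, such that for all distinct $c,c'\in\CC$ the character $\chi_c$ has multiplicity $1$ in $D$, and $\chi_c\chi_{c'}$ has multiplicity $1$ in $\bigwedge^2D$.
\end{lemma}

\begin{proof}
Since $f$ is $t$-generic, the characters $\chi_\Sigma=\prod_{c\in\Sigma}\chi_c$ with $\Sigma\subset\CC_0$ and $\#\Sigma\le3$ are distinct. In particular the $v_c$ are linearly independent. Let $E_0$ be their span, and let $R_0$ be an $I$-stable complement; it has dimension at most $t$. At most $t^2$ characters occur in $R_0\oplus\bigwedge^2R_0$. Whenever one of them is $\chi_\Sigma$ with $\#\Sigma\le3$, delete $\Sigma$ from $\CC_0$. Let $\CC$ be what remains, so that $\tau\le t+3t^2$.

The claim about $\chi_c$ is clear. The character $\chi_c\chi_{c'}$ occurs once in $\bigwedge^2E_0$ and not at all in $\bigwedge^2R_0$. If it occurred in $E_0\otimes R_0$, then $\chi_c\chi_{c'}\chi_{c''}$ would occur in $R_0$ for some $c''\in\CC_0$. But this is $\chi_\Sigma$ for a set $\Sigma$ of size at most $3$ that contains $c$ or $c'$, and such a set would have been deleted.
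\end{proof}

It follows that the $v_c$ with $c\in\CC$ are non-isotropic and pairwise orthogonal. Let $E$ be their span and put $R=E^\perp$, so that $D=E\oplus R$ and $\dim R=\tau$. The \emph{support} of $\omega\in D$ is the set of $c\in\CC$ with $\lambda_c(\omega)\ne0$. As $e\ge16t^2>3\tau+3$, Proposition~\ref{prop:hodge}(a) gives
\begin{equation}\label{eq:support}
\text{every nonzero }\omega\in\Fil^0D\text{ has support of size greater than }2\tau+2.
\end{equation}

\begin{lemma}\label{lem:rest}
If $W\subset R$ is stable under $\Theta$, and $\Theta$ has trace $0$ on $W$, then $W=0$.
\end{lemma}

\begin{proof}
Otherwise $\Theta$ has an eigenvector in $W$ with nonnegative eigenvalue. It lies in $\Fil^0D$ and has empty support, contrary to \eqref{eq:support}.
\end{proof}

The next lemma is the only place where the global nature of $V$ is used.

\begin{lemma}\label{lem:semisimple}
The $\fg$-module $D$ is semisimple.
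\end{lemma}

\begin{proof}
Let $W\subset D$ be stable under $G$. Its determinant gives a character of $\Gal(\bar\Q/\Q)$, with values in a finite extension of $\Q_2$, that occurs in an exterior power of $V$. This character is Hodge--Tate at $2$, so by class field theory it is a character of finite order times an integral power of the cyclotomic character. Since $V$ is pure of weight $0$ \cite{De}, the power is trivial. Hence $\fg$ acts on $W$ with trace $0$.

Apply this to $W\cap W^\perp$. This space is isotropic and $I$-stable. Its $\chi_c$-components with $c\in\CC$ therefore vanish, so it lies in $R$. By Lemma~\ref{lem:rest} it is zero, and $D=W\oplus W^\perp$. Thus $D$ is semisimple under $G$, and by Clifford's theorem also under the identity component of $G$.
\end{proof}

\subsection*{The Lie algebra}
For $c,c'\in\CC$, write $c\sim c'$ if $v_c\wedge v_{c'}\in\fg$. This is an equivalence relation, because for distinct $c,c',c''$ the bracket of $v_c\wedge v_{c'}$ and $v_{c'}\wedge v_{c''}$ is a nonzero multiple of $v_c\wedge v_{c''}$. Since $\fg$ is $I$-stable, it is the sum of its isotypic components, and Lemma~\ref{lem:multiplicity} gives
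\begin{equation}\label{eq:blocks}
\langle\Theta v_c,v_{c'}\rangle=0\quad\text{unless }c\sim c'.
\end{equation}

\begin{lemma}\label{lem:three}
Some equivalence class has at least three elements.
\end{lemma}

\begin{proof}
Suppose not. As $e\ge n+2$, the space $\Fil^mD=\ker(\Theta-m)$ has dimension $\binom{e-1}{n}\ge e-1>\tau$. So it contains a nonzero $\omega\in E$. Write $\omega=\sum_B\omega_B$, where $B$ runs over the classes and $\omega_B$ is in the span of the $v_c$ with $c\in B$. By \eqref{eq:blocks}, the projection of $(\Theta-m)\omega_B$ to $E$ lies in the same span. These projections add up to zero, so each of them vanishes. That is, $(\Theta-m)\omega_B\in R$ for all $B$.

By \eqref{eq:support}, we can choose $\tau+1$ classes $B$ with $\omega_B\ne0$. As $\dim R=\tau$, a nontrivial linear combination of these $\omega_B$ is killed by $\Theta-m$. It is a nonzero element of $\Fil^mD$ whose support has size at most $2\tau+2$, contrary to \eqref{eq:support}.
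\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:criterion}]
Let $W_0$ be the span of the vectors $v_c$ for three equivalent points $c$. Then $\so(W_0)=\bigwedge^2W_0$ lies in $\fg$. Under this subalgebra,
\[
\so(D)=\so(W_0)\oplus(W_0\wedge W_0^\perp)\oplus\so(W_0^\perp),
\]
where the second summand is a multiple of the irreducible module $W_0$ and the third is trivial. Hence
\[
\fg=\so(W_0)\oplus(W_0\wedge Y)\oplus\mathfrak h
\]
for some subspaces $Y\subset W_0^\perp$ and $\mathfrak h\subset\so(W_0^\perp)$. For $v\in W_0$, $y,y'\in Y$ and $h\in\mathfrak h$ we have
\[
[h,v\wedge y]=v\wedge hy\qquad\text{and}\qquad[v\wedge y,v\wedge y']=-\langle v,v\rangle\,y\wedge y'.
\]
So $W=W_0\oplus Y$ is stable under $\fg$, and $\bigwedge^2W\subset\fg$. Moreover $W=W_0+\fg W_0$, which shows that $W$ is stable under $I$.

By Lemma~\ref{lem:semisimple}, the submodule $W\cap W^\perp$ has a $\fg$-stable complement in $W$. Since $\so(W_0)$ kills $W\cap W^\perp$, the complement contains $\so(W_0)W=W_0$, and so it is all of $W$. Thus $D=W\oplus W^\perp$.

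Let $P$ be the orthogonal projection onto $W$. It commutes with $\Theta$, so it preserves $\Fil^mD$. It also commutes with $I$, so by Lemma~\ref{lem:multiplicity} there is a set $S\subset\CC$ with $Pv_c=1_{c\in S}\,v_c$ for all $c\in\CC$. As $P$ is self-adjoint, $\lambda_c(P\omega)=1_{c\in S}\,\lambda_c(\omega)$. The set $S$ is not empty, and Proposition~\ref{prop:hodge}(b) gives $S=\CC$. Therefore $W^\perp\subset R$. The operator $\Theta$ is skew on the nondegenerate space $W^\perp$, so it has trace $0$ there, and $W^\perp=0$ by Lemma~\ref{lem:rest}. We conclude that $\fg=\so(D)$.

It follows that $G_0$ contains $\mathrm{SO}(V)$. The Lie algebra of the compact $2$-adic group $\CG_X$ thus has algebraic hull $\so(V)$. By Chevalley's theorem \cite[Corollary~7.9]{Bo}, it contains $[\so(V),\so(V)]=\so(V)$. Hence $\CG_X$ is open in $\mathrm O(V)$.
\end{proof}

\end{document}
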